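\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{float}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}_{\text{chance}}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{A short proof of the $9$-approximation for chance $k$-coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris, Li, Pensyl, Srinivasan and Trinh showed that whenever a random set of $k$ facilities can serve each client $j$ within distance $r_j$ with probability $p_j$, one can efficiently sample a set that does so within distance $9r_j$. We give a simpler proof. Our algorithm repeats one step $k$ times: open a facility and delete one unit of nearby fractional mass. The possible deletions form a stochastic matrix, and the facility is drawn from its stationary distribution. The guarantee is slightly stronger than the original: each client is either served within its own radius with the requested probability, or served within nine times that radius with certainty.
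\end{abstract}

\section{Introduction}

A clustering instance consists of a finite set $\C$ of \emph{clients}, a finite set $\F$ of \emph{facilities}, a metric $d$ on $\C \cup \F$, and an integer $k$ with $1 \leq k \leq |\F|$. Opening a set $\S \subseteq \F$ serves client $j$ at distance $d(j,\S) = \min_{i \in \S} d(i,j)$. Any fixed choice of $k$ facilities may treat some clients badly. Harris, Li, Pensyl, Srinivasan and Trinh~\cite{hlpst} therefore studied \emph{$k$-lotteries}, that is, distributions on the $k$-element subsets of $\F$, which can give a separate guarantee to every client.

In their \emph{chance $k$-coverage} problem, client $j$ specifies a radius $r_j \geq 0$ and a probability $p_j \in [0,1]$. These demands are \emph{feasible} if some $k$-lottery has $\Pr[d(j,\S) \leq r_j] \geq p_j$ for all $j$. Their main theorem \cite[Theorem~2.8 in the arXiv version]{hlpst} says that, for any feasible demands, one can sample in polynomial time from a $k$-lottery with
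\begin{equation}
\label{goal}
\Pr[d(j,\S) \leq 9 r_j] \geq p_j \qquad \text{for all } j \in \C.
\end{equation}
Neither the probabilities nor the budget $k$ are relaxed, and this is what makes the rounding delicate.

\subsection{Our contributions and overview}

In Section~\ref{chance-sec}, we prove (\ref{goal}) for arbitrary metrics, radii and probabilities. We start from the usual fractional solution $b$, and round it without looking at the clients. The analysis has three steps.
\begin{enumerate}
\item Each round deletes exactly one unit of mass, so there are exactly $k$ rounds. A few disjoint balls each keep one unit in reserve until a facility opens nearby, so all of them are eventually served.
\item Opening a facility in a client's ball deletes all the mass of that ball, unless the client is close to one of the reserves. This is the triangle inequality.
\item Each facility $i$ opens with probability exactly $b_i$. This is the equation $qP = q$ for a stationary distribution.
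\end{enumerate}
A client close to a reserve is thus always served. For any other client, the openings in its ball are mutually exclusive events, and their probabilities add up to at least $p_j$.

The same argument gives a deterministic algorithm that lists a suitable lottery on at most $|\F|$ sets. Changing one constant lowers the factor $9$ to $5 + 2\sqrt 3 < 8.47$.

In Section~\ref{det-sec}, we include for completeness the expected-distance bound $(1+2/e) r_j$ of \cite{hlpst} for the case $p_j = 1$. Its original proof is already short, and we change it only slightly. We do not revisit the other results of \cite{hlpst}.

\subsection{Related work}

We know of two earlier routes to (\ref{goal}). The proof in \cite{hlpst} uses iterative rounding in the style of Krishnaswamy, Li \& Sandeep~\cite{kls}. It maintains changing families of tight and slack clients, and repeatedly walks to a vertex of the polytope they define. It needs a structural result about these vertices, a rule for evicting clients, and an induction along chains of evictions with geometrically decreasing radii.

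Bajpai, Chakrabarty, Chekuri \& Negahbani~\cite{bccn} obtain the factor $9$ through priority clustering with outliers. They group the radii by powers of two, filter each group, join the groups in a flow network, and use flow integrality and a geometric series. The ellipsoid method then produces a lottery. (One could decompose the fractional flow instead of using the ellipsoid method, but the other steps would remain.) Chekuri \& Song~\cite{cs} refined this framework to get the factor $1 + 3\sqrt 3 \approx 6.196$ for the outlier problem. We do not match that constant; our aim is a simpler argument.

The proof below has no classes of radii, no chains, no facility splitting, and no appeal to the vertices or integrality of a polytope. After the initial linear program, it uses one greedy packing and the existence of a stationary distribution.

The closest algorithm to ours is the $k$-clustering algorithm of Byrka, Guo, Hu, Li, Wan \& Wang~\cite{bghlww}, from which we take the pattern of opening a random facility and deleting nearby mass, independently of the clients. They sample in proportion to the current mass, and close a facility when the sampled one lies in its nearest unit of mass. That process opens $k$ facilities in expectation. We instead make every deletion have size exactly one, and adjust the sampling distribution to compensate.

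Several other ingredients have precedents. The greedy packing goes back to Hochbaum \& Shmoys~\cite{hs} and Plesn\'ik~\cite{plesnik}, and our radii $\rho_i$ are a weighted form of the neighborhood radii of Jung, Kannan \& Lutz~\cite{jkl}. A matrix whose rows are nearest units of mass is used for spatial sampling by Jauslin \& Till\'e~\cite{jt}. Sampling from a stationary distribution to balance two expectations is familiar from regret minimization~\cite{bm}. We have not seen these ingredients combined in the way we use them here.

\subsection{Notation}

We write $B(x,r) = \{ i \in \F \mid d(x,i) \leq r\}$, and set $d(x,\emptyset) = \infty$. For a vector $y$ indexed by $\F$, the \emph{mass} of $X \subseteq \F$ is $y(X) = \sum_{i \in X} y_i$. The indicator of a statement $\mathcal Q$ is $[[\mathcal Q]]$. All input numbers are rational.

\subsection{Two useful subroutines}

The first subroutine finds a stationary distribution.

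\begin{observation}
\label{stat-obs}
If $P$ is a nonnegative square matrix whose rows each sum to one, then there is a probability vector $q$ with $qP = q$. For rational $P$, one can be found in polynomial time.
\end{observation}
\begin{proof}
For any probability vector $u$, take a limit point of the averages $\frac1T \sum_{t<T} uP^t$. The conditions on $q$ are linear, so linear programming finds a solution.
\end{proof}

The second, $\textsc{GreedyCluster}(U,w)$, takes nonempty sets $U_x$ with weights $w_x$. It examines the indices $x$ in nondecreasing order of weight, and keeps $x$ if $U_x$ is disjoint from the sets of all indices kept so far. The following is immediate.

\begin{observation}
\label{greedy-obs}
Let $Z = \textsc{GreedyCluster}(U,w)$. The sets $U_z$ for $z \in Z$ are pairwise disjoint, and every index $x$ has some $z \in Z$ with $w_z \leq w_x$ and $U_z \cap U_x \neq \emptyset$.
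\end{observation}

\section{The chance $k$-coverage problem}
\label{chance-sec}

As in \cite{hlpst}, let $\Pc$ be the set of vectors $b \in [0,1]^{\F}$ such that
$$
b(\F) = k \qquad \text{and} \qquad b(B(j,r_j)) \geq p_j \quad \text{for all } j \in \C.
$$
If the demands are feasible then $\Pc$ is nonempty: by the union bound, it contains the vector $b_i = \Pr[i \in \S]$ of any lottery meeting them. We find some $b \in \Pc$ by linear programming, and fix it from now on.

\subsection{Rounding in the general case}

For $i \in \F$, let $\rho_i \geq 0$ be the least radius such that the ball $U_i = B(i,\rho_i)$ has $b(U_i) \geq 1$. Let $Z = \textsc{GreedyCluster}(U,\rho)$, and call its elements \emph{anchors}. The anchors that are still \emph{waiting} for service from a set $\S$ are
$$
W(\S) = \{ z \in Z \mid d(z,\S) > 2\rho_z \}.
$$

The algorithm maintains a set $\S$ of open facilities and a vector $y$ of remaining mass, with the following properties:
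\begin{enumerate}
\item[(C1)] $0 \leq y \leq b$, $\;y(\F) = k - |\S|$, and $y_i = 0$ for all $i \in \S$.
\item[(C2)] $y(U_z) \geq 1$ for all $z \in W(\S)$.
\end{enumerate}
Both hold for $y = b$ and $\S = \emptyset$.

For each facility $i$ with $y_i > 0$, we define a vector $P_i = (P_{ih})_{h \in \F}$, the mass to be deleted if $i$ opens next. It is the unit of mass nearest to $i$ that can be spared. Precisely, start from $P_i = 0$ and scan the facilities $h$ in nondecreasing order of $d(i,h)$, beginning with $i$ itself. Raise each $P_{ih}$ as far as the following constraints allow:
\begin{enumerate}
\item[(R1)] $P_{ih} \leq y_h$,
\item[(R2)] $P_i(\F) \leq 1$,
\item[(R3)] $y(U_z) - P_i(U_z) \geq 1$ for all $z \in W(\S \cup \{i\})$.
\end{enumerate}

\begin{proposition}
\label{step-prop}
If $(y,\S)$ satisfies (C1) and (C2) and $y_i > 0$, then $P_i(\F) = 1$, and $(y - P_i, \S \cup \{i\})$ also satisfies (C1) and (C2).
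\end{proposition}
\begin{proof}
Let $W = W(\S \cup \{i\})$. Since $W \subseteq W(\S)$, the starting vector $P_i = 0$ satisfies (R3). Every $z \in W$ has $d(z,i) > 2\rho_z$, so $i \notin U_z$. Hence the scan begins by setting $P_{ii} = y_i$. Also, the balls $U_z$ are disjoint, so
$$
y(\F) \geq y_i + \sum_{z \in W} y(U_z) > |W|.
$$
As $y(\F)$ is an integer, we get $y(\F) \geq |W| + 1$.

Suppose the scan ends with $P_i(\F) < 1$. Then (R2) never stopped it, so every $h$ with $P_{ih} < y_h$ lies in a ball $U_z$, $z \in W$, for which (R3) is tight. Thus $y(\F) - P_i(\F) \leq |W|$, contradicting $y(\F) \geq |W|+1$.

So $P_i(\F) = 1$. Together with (R1) and $P_{ii} = y_i$, this gives (C1) for the new pair. Property (C2) for the new pair is (R3).
\end{proof}

In particular, the vectors $P_i$ are the rows of a stochastic matrix indexed by $\{ i \mid y_i > 0\}$. This set is nonempty as long as $|\S| < k$, so the following algorithm is well defined.

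\begin{algorithm}[H]
\caption{Stationary rounding for chance $k$-coverage}
\label{algo}
\begin{algorithmic}[1]
\STATE Initialize $y = b$ and $\S = \emptyset$.
\FOR{$t = 1, \dots, k$}
\STATE Form the matrix $P$ whose rows are the vectors $P_i$ with $y_i > 0$.
\STATE Find a probability vector $q$ with $qP = q$, and draw $i$ according to $q$.
\STATE Update $\S \leftarrow \S \cup \{i\}$ and $y \leftarrow y - P_i$.
\ENDFOR
\STATE Return $\S$.
\end{algorithmic}
\end{algorithm}

If $D$ is a common denominator of $b$, then all entries of $y$ and $P$ remain multiples of $1/D$ in $[0,1]$. So the algorithm takes polynomial time. By a \emph{run} we mean any execution in which each round chooses some $i$ with $y_i > 0$, regardless of its probability.

\begin{corollary}
\label{anchor-cor}
Every run ends with $|\S| = k$, $y = 0$, and $d(z,\S) \leq 2\rho_z$ for all $z \in Z$.
\end{corollary}
\begin{proof}
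By (C1), each round opens a new facility, and so $y = 0$ after $k$ rounds. Then (C2) forces $W(\S) = \emptyset$.
\end{proof}

\begin{proposition}
\label{two-prop}
Let $j \in \C$. If some run opens two facilities of $B(j,r_j)$, then every run ends with $d(j,\S) \leq 9r_j$.
\end{proposition}
\begin{proof}
By Corollary~\ref{anchor-cor}, it suffices to find an anchor $z$ with $d(j,z) \leq 5r_j$ and $\rho_z \leq 2r_j$.

Suppose a run opens $i \in B(j,r_j)$ and later opens $h \in B(j,r_j)$; note that $d(i,h) \leq 2r_j$. In the round that opened $i$, some mass remained at $h$. So the scan defining $P_i$ was stopped from raising $P_{ih}$ to $y_h$ by either (R2) or (R3).

If it was (R2), then the scan had collected one unit of mass within distance $d(i,h)$ of $i$. Since $P_i \leq y \leq b$, this means that $\rho_i \leq 2r_j$. Observation~\ref{greedy-obs} gives an anchor $z$ with $\rho_z \leq \rho_i \leq 2r_j$ and $U_z \cap U_i \neq \emptyset$. Then $d(j,z) \leq r_j + \rho_i + \rho_z \leq 5r_j$.

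If it was (R3), then $h \in U_z$ for an anchor $z$ with $2\rho_z < d(i,z) \leq 2r_j + \rho_z$. So $\rho_z < 2r_j$, and $d(j,z) \leq r_j + \rho_z \leq 3r_j$.
\end{proof}

\begin{proposition}
\label{marg-prop}
Every facility $h$ has $\Pr[h \in \S] = b_h$.
\end{proposition}
\begin{proof}
Condition on the state at the start of a round. If $y_h > 0$, then $h$ opens in this round with probability $q_h$, while the expected decrease of $y_h$ is $\sum_i q_i P_{ih} = q_h$. If $y_h = 0$, then neither can happen. So $y_h + [[h \in \S]]$ is a martingale. It starts at $b_h$ and ends at $[[h \in \S]]$.
\end{proof}

\begin{theorem}
\label{main-thm}
For any feasible demands, Algorithm~\ref{algo} samples in polynomial time from a $k$-lottery in which every client $j$ satisfies
$$
\Pr[d(j,\S) \leq r_j] \geq p_j \qquad \text{or} \qquad \Pr[d(j,\S) \leq 9r_j] = 1.
$$
In particular, $\Pr[d(j,\S) \leq 9r_j] \geq p_j$ for all $j \in \C$.
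\end{theorem}
\begin{proof}
If some run opens two facilities of $B(j,r_j)$, then Proposition~\ref{two-prop} gives the second alternative. Otherwise the events $h \in \S$ for $h \in B(j,r_j)$ are mutually exclusive, and Proposition~\ref{marg-prop} gives
\[
\Pr[d(j,\S) \leq r_j] = \sum_{h \in B(j,r_j)} \Pr[h \in \S] = b(B(j,r_j)) \geq p_j. \qedhere
\]
\end{proof}

We remark that the threshold $2\rho_z$ in the definition of $W(\S)$ may be replaced by $\tau\rho_z$ for any $\tau > 1$. The first case of Proposition~\ref{two-prop} then gives $d(j,\S) \leq (5 + 2\tau) r_j$. The second gives $(\tau - 1)\rho_z < 2r_j$, and so $d(j,\S) \leq r_j + (\tau+1)\rho_z \leq \bigl(1 + 2\frac{\tau+1}{\tau-1}\bigr) r_j$. At $\tau = \sqrt 3$, both factors equal $5 + 2\sqrt 3$.

\subsection{Publicly verifying the lottery}

Clients who wish to check their guarantees may prefer a list of sets to a sampling algorithm. This costs nothing in the approximation factor.

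\begin{proposition}
A $k$-lottery with the guarantee of Theorem~\ref{main-thm}, supported on at most $|\F|$ sets, can be listed in deterministic polynomial time.
\end{proposition}
\begin{proof}
Associate with a state $(y,\S)$ the vector with coordinates $y_h + [[h \in \S]]$, which sum to $k$. We maintain a list of at most $|\F|$ states, each reached by $t$ rounds of some run, whose vectors have $b$ in their convex hull. For $t = 0$, the initial state suffices.

To advance one round, replace each state by all of its at most $|\F|$ successors. By the proof of Proposition~\ref{marg-prop}, the vector of a state is an average of those of its successors, so $b$ is still in the convex hull. Linear programming then expresses $b$ as a nonnegative combination of at most $|\F|$ of these vectors. The coefficients sum to one, because every vector, including $b$, has coordinate sum $k$. Discard the unused states. All the vectors have entries that are multiples of $1/D$, so this takes polynomial time.

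After $k$ rounds, the coefficients define a distribution on outputs of runs with $\Pr[h \in \S] = b_h$ for all $h$. This is all that the proof of Theorem~\ref{main-thm} uses.
\end{proof}

\section{Chance $k$-coverage when all $p_j$ equal one}
\label{det-sec}

In this case, \cite[Theorem~3.3]{hlpst} gives better distance bounds. We follow that proof, which is in the style of Chudak \& Shmoys~\cite{chudak}, with independent draws in place of its dependent-rounding step.

\begin{theorem}
If the demands are feasible and $p_j = 1$ for all $j$, then one can sample in polynomial time from a $k$-lottery in which every client has $d(j,\S) \leq 3r_j$ with probability one and $\bE[d(j,\S)] \leq (1+2/e) r_j$.
\end{theorem}
\begin{proof}
Let $b \in \Pc$. We allow a facility to be split into two co-located copies that share its mass and belong to the same previously defined sets. With at most one split per client, choose $F_j \subseteq B(j,r_j)$ with $b(F_j) = 1$. Let $C' = \textsc{GreedyCluster}(F,r)$. The mass outside the disjoint sets $F_v$, $v \in C'$, is the integer $k - |C'|$. So, with at most $k$ further splits, we can extend these sets to a family of $k$ disjoint blocks $G_1, \dots, G_k$ of mass one. Open one facility from each block, independently and according to $b$. If copies coincide, add arbitrary facilities to reach size $k$.

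For any client $j$, Observation~\ref{greedy-obs} gives a block $F_v$ that meets $F_j$ and has $r_v \leq r_j$. The facility drawn from it is within distance $r_j + 2r_v \leq 3r_j$ of $j$. Moreover,
$$
\Pr[d(j,\S) > r_j] \leq \prod_{t=1}^k \bigl(1 - b(F_j \cap G_t)\bigr) \leq e^{-b(F_j)} = 1/e.
$$
Hence $\bE[d(j,\S)] \leq r_j + 2r_j/e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bccn}
T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani.
Revisiting priority $k$-center: fairness and outliers.
In \emph{ICALP}, 2021. arXiv:2103.03337.

\bibitem{bm}
A.~Blum and Y.~Mansour.
From external to internal regret.
\emph{Journal of Machine Learning Research}, 8, 2007.

\bibitem{bghlww}
J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang.
$k$-Clustering via iterative randomized rounding.
arXiv:2604.06046, 2026.

\bibitem{cs}
C.~Chekuri and J.~Song.
Colorful priority $k$-supplier.
arXiv:2406.14984, 2024.

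\bibitem{chudak}
F.~A. Chudak and D.~B. Shmoys.
Improved approximation algorithms for the uncapacitated facility location problem.
\emph{SIAM Journal on Computing}, 33(1), 2003.

\bibitem{hlpst}
D.~G. Harris, S.~Li, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
Approximation algorithms for stochastic clustering.
\emph{Journal of Machine Learning Research}, 20, 2019. arXiv:1809.02271.

\bibitem{hs}
D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM}, 33(3), 1986.

\bibitem{jt}
R.~Jauslin and Y.~Till\'e.
Spatial spread sampling using weakly associated vectors.
\emph{Journal of Agricultural, Biological and Environmental Statistics}, 25, 2020.

\bibitem{jkl}
C.~Jung, S.~Kannan, and N.~Lutz.
Service in your neighborhood: fairness in center location.
In \emph{FORC}, 2020.

\bibitem{kls}
R.~Krishnaswamy, S.~Li, and S.~Sandeep.
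Constant approximation for $k$-median and $k$-means with outliers via iterative rounding.
In \emph{STOC}, 2018.

\bibitem{plesnik}
J.~Plesn\'ik.
A heuristic for the $p$-center problem in graphs.
\emph{Discrete Applied Mathematics}, 17(3), 1987.

\end{thebibliography}

\end{document}
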